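\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\work}{\operatorname{work}}
\newcommand{\Bor}{Bor\r{u}vka}

\begin{document}

\title[Average-case complexity of \Bor's algorithm]{Horton self-similarity and the average-case complexity of \Bor's algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The paper determines the average-case complexity of \Bor's minimum spanning tree algorithm. On the complete graph with $n$ vertices and i.i.d.\ weights the algorithm makes $\log_8 n+O(1)$ rounds on average, one third of the worst-case number, and the fluctuations obey a limit law that is periodic in $\log_8 n$. The proof identifies the rounds with the Horton--Strahler orders in the merge tree of the random graph process, and establishes a strong Horton law with exponent $8$ for this tree. We also find the first-order asymptotics of the total work on sparse Erd\H{o}s--R\'enyi graphs, which is superlinear in the number of edges.
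\end{abstract}

\maketitle

\section{Introduction}

The subject of this study is the behavior of {\it \Bor's algorithm} on random inputs. The algorithm dates from 1926 \cite{Bor} and is the oldest method for computing a minimum spanning tree. It works in {\it rounds}: every fragment of the current forest picks the lightest edge that leaves it, and all the picked edges are added at once. Such rounds underlie distributed and parallel spanning tree algorithms \cite{GHS,CC}, as well as the fastest sequential ones \cite{KKT,Cha}.

A round divides the number of fragments by at least two, so there are at most $\log_2 n$ rounds. A suitably weighted path attains this bound. If the fragments are contracted and parallel edges are discarded, the running time is linear on planar graphs and on other proper minor-closed classes \cite{Mar}. For the randomly weighted complete graph, the weight \cite{Fri} and the scaling limit \cite{ABGM} of the minimum spanning tree are known. The average costs of the set unions in Kruskal's algorithm have been found \cite{KS,BS}, and special algorithms with linear expected time on random graphs have been designed \cite{KT}. A corresponding analysis of \Bor's algorithm has been missing. We know of no estimate for its number of rounds on the randomly weighted complete graph beyond the worst-case bound. It has also been unclear whether a random input makes its running time linear; Har-Peled and Harb \cite{HH} conjecture that this is so for Delaunay graphs of random points.

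We answer both questions for complete and Erd\H{o}s--R\'enyi graphs. After $k$ rounds there remain about $An8^{-k}$ fragments, where $A$ is a constant. The number of rounds is $\log_8 n$ plus a term of order one, whose limit law we establish. On a supercritical graph $G(n,p)$ with $p\le n^{-\varepsilon}$, the algorithm processes about $\frac16\mu\log_2(1/p)$ edges, where $\mu$ is the cycle rank of the graph. Its running time is therefore not linear.

The analysis rests on the Horton--Strahler ordering of binary trees \cite{Hor,Str}, surveyed in \cite{KZ20}. In a uniform binary tree the numbers of branches of successive orders decay with ratio $4$ \cite{Shr}, and the mean order of the root is $\log_4 n$ plus a periodic term \cite{FRV,Kem}. Kovchegov and Zaliapin \cite{KZ17} introduced Smoluchowski equations resolved by order, and used them to prove a root-type Horton law for Kingman's coalescent, with exponent estimated as $3.04$. They also wrote such equations for a general kernel and announced a study of the additive and multiplicative kernels, which we have not found in print. The tree relevant here is that of the multiplicative coalescent. Its highest orders form in the critical window, where a hydrodynamic limit no longer applies. We therefore combine equations resolved by order with the expansion in the number of cycles due to Wright \cite{Wri} and to Janson, Knuth, \L uczak and Pittel \cite{JKLP}. We also use the known relation between Strahler numbers and Newton's method \cite{EKL,PSS}.

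The text proceeds as follows. Section~\ref{alg} relates the rounds to Horton--Strahler orders. The random model is set up in Sect.~\ref{model}, and the results are stated in Sect.~\ref{results}. Section~\ref{eqs} derives the main equations and exact formulas for finite $n$. The Horton law is proved in Sect.~\ref{horton}. Sections~\ref{rounds} and \ref{time} treat the number of rounds and the running time. Section~\ref{disc} discusses what remains open.

\section{\Bor's algorithm and merge trees}\label{alg}

This section is deterministic. Here $G$ is a simple graph with $n$ vertices, $\|G\|$ edges, and distinct edge weights.

\subsection{Rounds and work}
At the start every vertex is a {\it fragment}. In a round, every fragment that has an outgoing edge picks the lightest one. The new fragments are the components of the forest of all edges picked so far. By the cut property, the picked edges belong to the minimum spanning forest. Let $\rho(G)$ be the number of rounds made before no fragment has an outgoing edge.

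Let $G_k$ be the simple graph whose vertices are the fragments after $k$ rounds, two of them being adjacent if an edge of $G$ joins them. The standard implementation with contraction \cite{Mar} runs in time $\Theta(n+\work(G))$, where
\[\work(G)=\sum_{k\ge0}\|G_k\|.\]

\subsection{The Horton--Strahler orders}
Insert the edges of $G$ by increasing weight, and call the components at any stage {\it clusters}. An edge that joins two different clusters is a {\it merge edge}. The merge edges form the minimum spanning forest, and the mergers within each component of $G$ form a binary {\it merge tree}.

A single vertex has {\it order} $0$. The merger of clusters of orders $i$ and $j$ has order $\max(i,j)$ if $i\ne j$, and $i+1$ if $i=j$. These are the Horton--Strahler orders, counted from zero. A {\it birth of order} $k\ge1$ is a merger of two clusters of order $k-1$. Let $N_k$ be the number of such births, and let $N_0=n$. Different births of the same order have disjoint vertex sets, so that
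\begin{equation}\label{half}
N_{k+1}\le N_k/2.
\end{equation}

\subsection{Rounds as orders}\label{colouring}
Fix $k\ge0$ and color the vertices while the edges are inserted. At a birth of order $k$, the whole new cluster receives a new color. (For $k=0$ each vertex has its own color from the start.) When a cluster of order below $k$ merges with a cluster of order at least $k$, it takes the color of the opposite end of the merge edge. Colors never change, and a vertex is colored exactly when its cluster has order at least $k$. We call this the {\it $k$-coloring}.

\begin{lem}\label{comb}
The fragments after $k$ rounds are the $N_k$ final classes of the $k$-coloring, together with the components of $G$ of order below $k$. Moreover, $\rho(G)\ge k$ if and only if $N_k\ge1$.
\end{lem}

\begin{proof}
Define the {\it level} of a merge edge as the smaller of the orders of the two clusters that it joins. By the coloring rule, the sets listed in the lemma are the components of the forest of merge edges of level below $k$. Also, an edge of level $k-1$ exists if and only if $N_k\ge1$. It thus suffices to show that round $k+1$ picks exactly the merge edges of level $k$. Assume this for the earlier rounds.

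A color class $F$ picks the first merge edge of level at least $k$ that is incident to it. Both ends of such an edge are already colored when it is inserted. Follow the cluster in which the color of $F$ was created. Until it first merges with a cluster of order at least $k$, it has order $k$ and consists of all the vertices that have this color so far. Hence $F$ picks the edge of this merger, and that edge has level $k$. Conversely, an edge of level $k$ has on one side a cluster of order exactly $k$. Since its birth this cluster has merged only with clusters of lower order, so its color class picks the edge.
\end{proof}

In particular, a connected graph has $\max(N_k,1)$ fragments after $k$ rounds.

\section{The random graph process}\label{model}

\subsection{Random weights}
We use the multigraph process of \cite{JKLP} in continuous time. Every ordered pair $(u,v)\in[n]^2$, including $u=v$, carries an independent Poisson process of rate $1/(2n)$. Each point of this process is an edge $uv$. Loops and repeated edges are never merge edges.

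The first arrival times of the edges of the complete graph $K_n$ are i.i.d. Since only the ordering of the weights matters, the process represents $K_n$ with i.i.d.\ weights from any atomless distribution. Stopped at time $t_p=-n\log(1-p)$, it represents $G(n,p)$ with such weights.

\subsection{Histories and events}
A cluster with $m$ vertices and $\ell$ edges, counting loops and repetitions, has {\it mass} $m$ and {\it surplus} $s=\ell-m+1$. Throughout, $\ell$ stands for $m-1+s$. The {\it history} of a cluster is the sequence of its $\ell$ ordered pairs in the order of arrival, with the vertices relabeled increasingly by $1,\dots,m$.

An {\it event} is the arrival of an edge. The vertex set, mass, surplus, order and history of the event are those of the cluster that contains the edge just after it arrives. A {\it type} of events is a set of nonempty histories. Births of order $k$ form a type. Another type consists of {\it nucleations}, the events that produce a cluster of surplus $2$ from one or two clusters of surplus $1$. Every cluster of surplus at least $2$ has a nucleation in its history.

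The letters $C,c$ denote positive constants that may change from line to line and do not depend on $n$ or $k$. We write $(n)_m=n(n-1)\cdots(n-m+1)$, and ``whp'' means with probability tending to one.

\section{Statement of results}\label{results}

Let $N_k$ refer to the randomly weighted $K_n$, and let $\rho_n=\rho(K_n)$. Define power series $U_k$ in $e^{-x}$, each with leading term $e^{-1-x}$, by $U_0=e^{-1-x}$ and the linear equations
\[(1-T_{k-1})\,T_k=U_k-\tfrac12T_{k-1}^2,\qquad T_k=-U_k'.\]
With $T_{-1}=0$, put
\begin{equation}\label{fk}
f_k=\frac12\int_0^\infty\big(T_{k-1}-T_{k-2}\big)^2(t-1-\log t)\,\frac{dt}{t^2},\qquad k\ge1,
\end{equation}
where the squared difference is evaluated at $x=t-1-\log t$. For instance, $f_1=1/4$. We show in Sect.~\ref{horton} that the sequence $2^k(1-T_k(0))$, which starts with $0.632\ldots$ and $0.711\ldots$, increases to a finite limit $a$.

The first result is a strong Horton law with exponent $8$. It holds for as long as the expected number of fragments is large.

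\begin{thm}\label{T1}
If $k=k(n)\ge1$ and $n8^{-k}\to\infty$, then $N_k/(nf_k)\to1$ in $L^1$. Moreover,
\[\lim_{k\to\infty}8^kf_k=A:=\frac{4\pi^2a^3}{3}.\]
\end{thm}

The main result describes the number of rounds and is proved in Sect.~\ref{rounds}.

\begin{thm}\label{T2}
There is a continuous function $\Phi:(0,\infty)\to[0,1)$, with $\Phi(y)\le C/y$ and $1-\Phi(y)\le Cy^{1/3}$, such that
\begin{equation}\label{law}
\sup_k\big|P(\rho_n<k)-\Phi(n8^{-k})\big|\to0\qquad\text{as }n\to\infty.
\end{equation}
There is a continuous function $\psi$ of period $1$ such that
\[E\rho_n=\log_8n+\psi(\log_8n)+o(1).\]
The limit law \eqref{law} also holds for the randomly weighted $G(n,p)$ whenever $n^{1/3}(np-1)\to\infty$.
\end{thm}

The rule for the orders is also the rule for the ranks in union by rank. This gives the following.

\begin{cor}
Theorem~\ref{T2} also describes the largest rank produced when Kruskal's algorithm is run with union by rank.
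\end{cor}

Section~\ref{time} determines the total work. The {\it cycle rank} $\mu$ of a graph is the number of its edges that lie outside a maximal spanning forest.

\begin{thm}\label{T3}
Fix $\varepsilon>0$ and let $(1+\varepsilon)/n\le p\le n^{-\varepsilon}$. For the randomly weighted graph $G=G(n,p)$,
\[\frac{\work(G)}{\mu\,\log_2(1/p)}\to\frac16\qquad\text{in probability}.\]
\end{thm}

Thus the work is of order $n\log n$ for every fixed mean degree above $1$. If $np\to\infty$, then $\mu\sim\|G\|$, and the work is one third of the worst-case bound $\sum_k\min(\|G\|,n^24^{-k})$ to first order.

\section{Smoluchowski-type equations for the orders}\label{eqs}

\subsection{Main equation}
Let $H^k_{m,s}$ be the number of histories of mass $m$, surplus $s$ and order at most $k$. The empty history of a single vertex is included, and $k=\infty$ means no restriction. Define the following series in $e^{-x}$, all with nonnegative coefficients:
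\[U_{k,s}(x)=\sum_{m\ge1}\frac{H^k_{m,s}}{m!\,2^\ell\,\ell!}\,e^{-m(1+x)},\qquad T_{k,s}=-U'_{k,s},\qquad D_{k,s}=T_{k,s}-T_{k-1,s}.\]
A series with an index equal to $-1$ is zero. Convergence for $x>0$ is part of Proposition~\ref{surplus} below.

If a type contains $H_{m,s}$ histories of mass $m$ and surplus $s$, its {\it weights} are
\[\alpha_{m,s}=\frac{e^{-m}H_{m,s}}{m!\,2^\ell\,(\ell-1)!},\]
and its generating function for surplus $s$ is $\sum_m\alpha_{m,s}e^{-mx}$.

Remove the last edge of a history. If the rest is connected, this edge is any of $m^2$ pairs. Otherwise it is any of the $m_1m_2$ pairs that lead from a first cluster to a second one, and the histories of these clusters are interleaved arbitrarily. A merger has order at most $k$ when both parts have order at most $k$, unless both have order exactly $k$. Counting in this way the events of order at most $k$, we obtain
\begin{equation}\label{main}
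T_{k,s}+(s-1)U_{k,s}=-\frac12T'_{k,s-1}+\frac12\sum_{i+j=s}\big(T_{k,i}T_{k,j}-D_{k,i}D_{k,j}\big).
\end{equation}
The same count gives the generating functions of the births of order $k$, whose weights we denote by $\beta^k_{m,s}$, and of the nucleations:
\begin{equation}\label{BZ}
B_{k,s}=\frac12\sum_{i+j=s}D_{k-1,i}D_{k-1,j},\qquad Z=\frac12\big(T_{\infty,1}^2-T'_{\infty,1}\big).
\end{equation}
We omit the index $s$ when $s=0$. In that case \eqref{main} is the system of Sect.~\ref{results}. It is a generating function form of the equations of \cite{KZ17} for the multiplicative kernel.

\subsection{Exact intensities}
The next lemma takes the place of a hydrodynamic limit. Set
\[\gamma_{m,s}=e^m(\ell-1)!\,m^{-\ell}.\]
By Stirling's formula, $\gamma_{m,s}\le C_sm^{-1/2}$ and $\gamma_{m,0}\sim\sqrt{2\pi/m}$.

\begin{lem}\label{int}
Consider a type with weights $\alpha_{m,s}$, and let $m\le n$.

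{\rm(a)} The expected number of its events with mass $m$, surplus $s$ and time in $dt$ is $I(m,s,t)\,dt$, where
\[I(m,s,t)=(n)_m\,n^{-\ell}\,e^m\alpha_{m,s}\,t^{\ell-1}e^{-tm(1-m/2n)}.\]

{\rm(b)} The intensity of the ordered $r$-tuples of its events with disjoint vertex sets is $\Gamma\prod_iI(m_i,s_i,t_i)$, where
\[\Gamma=\frac{(n)_{m_1+\dots+m_r}}{\prod_i(n)_{m_i}}\exp\Big(\frac1n\sum_{i<j}m_im_j\min(t_i,t_j)\Big).\]
For $r=2$ we have $\Gamma\le\exp\big(m_1m_2(\min(t_1,t_2)-1)/n\big)$.

{\rm(c)} We have
\begin{align*}
\int_0^\infty I\,dt&\le 2^sn^{1-s}\gamma_{m,s}\,\alpha_{m,s}\exp\Big(-\frac{m(m-1)(m-2)}{24n^2}\Big),\\
\int_0^\infty(t-1)^2I\,dt&\le C_s\Big(\frac1m+\frac{m^2}{n^2}\Big)\int_0^\infty I\,dt.
\end{align*}
\end{lem}

\begin{proof}
There are $\binom nm$ vertex sets and $H_{m,s}$ histories. The edges of a history arrive in the prescribed order, the last one at time $t$, with density $(2n)^{-\ell}t^{\ell-1}/(\ell-1)!$. Up to time $t$ there must be no other point on the $2nm-m^2$ ordered pairs that meet the set. This proves (a).

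For disjoint sets, the pairs between the $i$-th and the $j$-th set must be empty up to time $\max(t_i,t_j)$, whereas the product of the intensities charges them for time $t_i+t_j$. This gives $\Gamma$. The bound for $r=2$ follows from $(n-m_1)_{m_2}\le(n)_{m_2}(1-m_1/n)^{m_2}$.

As a function of $t$, the intensity is a multiple of the gamma density with shape $\ell$ and rate $m(1-m/2n)\ge m/2$. This gives the second bound in (c), and also
\[\int_0^\infty I\,dt=\frac{n\,\gamma_{m,s}\,\alpha_{m,s}}{(n-m/2)^s}\prod_{i=1}^{m-1}\frac{n-i}{n-m/2}.\]
Pairing the factors $i$ and $m-i$ shows that the square of the product is at most $\prod_i\big(1-(i-m/2)^2/n^2\big)$. Finally, $\sum_{i=1}^{m-1}(i-m/2)^2=m(m-1)(m-2)/12$.
\end{proof}

For births of surplus $0$, the limit of $I/n$ is $I_\infty(m,t)=e^m\beta^k_{m,0}\,t^{m-2}e^{-mt}$. By \eqref{fk} and \eqref{BZ},
\begin{equation}\label{fsum}
f_k=\sum_m\int_0^\infty I_\infty(m,t)\,dt=\sum_m\gamma_{m,0}\,\beta^k_{m,0}.
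\end{equation}

\section{The Horton law and related results}\label{horton}

We first analyze \eqref{main} as $k\to\infty$, and then prove Theorem~\ref{T1}.

\subsection{A perturbed Newton iteration}
By Cayley's formula, $T=T_\infty$ is the tree function: $Te^{-T}=e^{-1-x}$ and $T(0)=1$. Equation \eqref{main} gives $U_\infty=T-T^2/2$. For $x\ge0$ put
\[W=1-T,\qquad W_k=1-T_k,\qquad \Delta_k=W_k-W,\]
\[R_k(x)=U_\infty(x)-U_k(x)=\int_x^\infty\Delta_k.\]
Then $W'=T/W$, and $W(x)\sim\sqrt{2x}$ as $x\to0$. The functions $\Delta_k$ and $R_k$ are nonnegative and decreasing. For $s=0$, equation \eqref{main} becomes
\begin{equation}\label{newton}
W_k=\frac12\Big(W_{k-1}+\frac{W^2}{W_{k-1}}\Big)+\frac{R_k}{W_{k-1}}.
\end{equation}
Without the last term, this is Newton's iteration for the square root of $W^2$. Write $w_k=W_k(0)$ and $r_k=R_k(0)$.

\begin{prop}\label{tree}
The following statements hold.

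{\rm(a)} $0\le D_k\le W_{k-1}/2$.

{\rm(b)} $r_k\le Cw_k^3$.

{\rm(c)} The sequence $2^kw_k$ increases to a finite limit $a$.

{\rm(d)} $D_k(x)\le C\min(2^{-k},8^{-k}/x)$.

{\rm(e)} For $\xi>0$ and $u=\sqrt{2\xi}$ we have $2^kW_k(\xi4^{-k})\to u\coth(u/a)$.
\end{prop}

\begin{proof}
Equation \eqref{newton} gives $W_k\ge W_{k-1}/2>0$, which is (a).

To prove (b), rewrite \eqref{newton} as $W_{k-1}\Delta_k=\Delta_{k-1}^2/2+R_k$. Since $W\le W_{k-1}$,
\[\Big(\frac{R_k}T\Big)'=\frac{R_k-W\Delta_k}{TW}\ge-\frac{\Delta_{k-1}^2}{2TW}.\]
The series $R_k$ has no term with $m=1$, so $R_k/T\to0$ as $x\to\infty$. Regard $q=\Delta_{k-1}/T$ as a function of $W\in[0,1)$. Using $dx=W\,dW/T$, we find
\[r_k\le\frac12\int_0^1q^2\,dW,\qquad r_{k-1}=\int_0^1qW\,dW.\]
Let $w=w_{k-1}$. The inequalities $\Delta_{k-1}\le we^{-x}$ and $T\ge e^{-1-x}$ give $q\le3w$. Splitting the first integral at $W=24w$ yields $r_k\le108w^3+r_{k-1}/16$. Since $w_k\ge w/2$,
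\[\frac{r_k}{w_k^3}\le864+\frac12\,\frac{r_{k-1}}{w_{k-1}^3},\]
and (b) follows.

At $x=0$, equation \eqref{newton} and part (b) give $1\le2w_k/w_{k-1}\le1+Cw_{k-1}$. By monotone convergence $w_k\downarrow0$. Hence $w_k$ decays geometrically and $\prod_k(1+Cw_k)<\infty$, which proves (c). Part (d) follows from $D_k\le\Delta_{k-1}\le\min(w_{k-1},r_{k-1}/x)$.

For (e), fix $x>0$. The map $v\mapsto(v+W^2/v)/2$ is $\frac12$-Lipschitz on $[W,\infty)$, and $\widehat W_k=W\coth(2^kW/a)$ is one of its orbits. (The same substitution solves the register recurrence in \cite{FRV}.) The last term in \eqref{newton} is at most $r_k/w_{k-1}\le C4^{-k}$. Therefore, for $j\le k$,
\[2^k|W_k-\widehat W_k|\le2^j|W_j-\widehat W_j|+C2^{-j}.\]
Both $W_j-w_j$ and $\widehat W_j-a2^{-j}$ lie in $[0,W]$. The first does because the coefficients of $T_j$ are at most those of $T$, and the second because $1/z\le\coth z\le1+1/z$. Thus
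\[2^k|W_k-\widehat W_k|\le|2^jw_j-a|+2^jW+C2^{-j}.\]
Take $x=\xi4^{-k}$, so that $2^kW\to u$. Let $k\to\infty$, and then $j\to\infty$.
\end{proof}

\subsection{Clusters with cycles}

\begin{prop}\label{surplus}
The following statements hold.

{\rm(a)} For $s\ge1$ and $0<x\le1$ we have $T_{\infty,s}(x)\le C_sx^{-(3s-1)/2}$.

{\rm(b)} For $s,j\ge0$ not both zero, and all $x>0$, the $j$-th derivative satisfies $|T^{(j)}_{k,s}(x)|\le C_{s,j}2^{k(3s+2j-1)}$.

{\rm(c)} For $s\ge1$ and $\xi>0$, the sequence $2^{-k(3s-1)}T_{k,s}(\xi4^{-k})$ has a finite limit.
\end{prop}

The proof is an induction on \eqref{main} and is given in Appendix~\ref{app}.

Introduce the rescaled weights of the births,
\[\nu_{k,s}=2^{-k(3s-2)}\sum_m\beta^k_{m,s}\,\delta_{m/4^k}.\]
By \eqref{BZ} and Propositions \ref{tree}(e) and \ref{surplus}(c), their Laplace transforms converge at every $\xi>0$. The continuity theorem \cite[XIII.1]{Fel} shows that $\nu_{k,s}$ converges vaguely on $[0,\infty)$ to a locally finite measure $\nu_s$. Since $\coth z-\coth2z=1/\sinh2z$,
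\begin{equation}\label{nu0}
\int e^{-\xi v}\,\nu_0(dv)=\frac{u^2}{2\sinh^2(u/2a)},\qquad u=\sqrt{2\xi}.
\end{equation}
The total mass of $\nu_{k,0}$ is $4^k(w_{k-2}-w_{k-1})^2/2$, which tends to $2a^2$. Hence $\nu_{k,0}\to\nu_0$ weakly. The measure $\nu_0$ has no atom at zero, because its transform vanishes at infinity.

From now on we write
\[y=n8^{-k}.\]

\begin{lem}\label{dyadic}
Let $k\ge1$ and $\sigma=v4^k\ge1$. Among the events with mass in $(\sigma/2,\sigma]$, the expected numbers of births of order $k$ with surplus $0$, of births of order $k$ with surplus $1$, and of nucleations are at most
\[Cy\min(v^{3/2},v^{-1/2}),\qquad Cv^{1/2}e^{-cv^3/y^2},\qquad Cy^{-1}v^{3/2}e^{-cv^3/y^2},\]
respectively. The first bound also holds for $n\sum_{\sigma/2<m\le\sigma}\gamma_{m,0}\beta^k_{m,0}$. Furthermore,
\begin{equation}\label{mean}
EN_k\le nf_k+C(1+y^{1/3}).
\end{equation}
\end{lem}

\begin{proof}
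For a series $g(x)=\sum_m\alpha_me^{-mx}$ with $\alpha_m\ge0$ we have
\begin{equation}\label{elem}
\sum_{m\le\sigma}\alpha_m\le e\,g(1/\sigma),\qquad -g'(x)\le\frac2x\,g(x/2).
\end{equation}
By \eqref{BZ} and Propositions \ref{tree}(d) and \ref{surplus}(a), for $x\le1$,
\[B_{k,0}\le C\min(4^{-k},64^{-k}x^{-2}),\qquad B_{k,1}\le C2^{-k}x^{-1},\qquad Z\le Cx^{-2}.\]
The three bounds now follow from Lemma~\ref{int}(c).

By Lemma~\ref{int}(c) and \eqref{fsum}, the births of surplus $0$ contribute at most $nf_k$ to $EN_k$. Summing over $\sigma=1,2,4,\dots$, we see that the births of surplus $1$ contribute at most $Cy^{1/3}$. The same summation shows that the expected number of nucleations is bounded, as is known from \cite{Jan}. The remaining births of order $k$ are disjoint, and each has a nucleation in its history. This proves \eqref{mean}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
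By Lemma~\ref{dyadic}, the masses $m\le\delta4^k$ contribute at most $C\delta^{3/2}8^{-k}$ to the sum \eqref{fsum}. The asymptotics of $\gamma_{m,0}$, the weak convergence of $\nu_{k,0}$, and \eqref{nu0} then give
\begin{align*}
\lim_{k\to\infty}8^kf_k&=\sqrt{2\pi}\int v^{-1/2}\,\nu_0(dv)=\sqrt2\int_0^\infty\xi^{-1/2}\int e^{-\xi v}\,\nu_0(dv)\,d\xi\\
&=\int_0^\infty\frac{u^2\,du}{\sinh^2(u/2a)}=\frac{4\pi^2a^3}3.
\end{align*}
Each $f_k$ is positive, so $cy\le nf_k\le Cy$ for all $k\ge1$.

Let $M\ge2$ and $y\ge M^3$. Let $N^\circ$ count the births of order $k$ and surplus $0$ with
\begin{equation}\label{window}
M^{-1}\le m4^{-k}\le M,\qquad|t-1|\le M2^{-k}.
\end{equation}
In this region $m\le n/2$, and
\begin{equation}\label{ratio}
\frac{I(m,0,t)}{nI_\infty(m,t)}=\frac{(n)_m}{n^m}\,e^{tm^2/2n}\ge\exp\Big(\frac{(t-1)m^2}{2n}-\frac{Cm^3}{n^2}\Big)\ge1-\frac{CM^3}y.
\end{equation}
The part of \eqref{fsum} that lies outside \eqref{window} is at most $CM^{-1/2}f_k$. For the excluded masses this follows from Lemma~\ref{dyadic}. For the excluded times it follows from Chebyshev's inequality, since $\int(t-1)^2I_\infty\,dt=m^{-1}\int I_\infty\,dt$. Births of the same order are disjoint, so Lemma~\ref{int}(b) applies to their pairs. We conclude that
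\begin{equation}\label{second}
\begin{gathered}
EN^\circ\ge nf_k\big(1-CM^{-1/2}-CM^3/y\big),\\
\operatorname{Var}N^\circ\le EN^\circ+\big(e^{M^3/y}-1\big)(EN^\circ)^2.
\end{gathered}
\end{equation}
Let $y\to\infty$ and then $M\to\infty$. Since $N_k\ge N^\circ$, we get $E\big(1-N_k/(nf_k)\big)_+\to0$. By \eqref{mean}, $EN_k/(nf_k)\le1+o(1)$. Together these give the convergence in $L^1$. \qed

\section{The number of rounds}\label{rounds}

This section proves Theorem~\ref{T2}. We need one result on critical random graphs \cite[Corollary 2]{Ald}. Fix $\lambda\in\mathbb R$ and list the components of $G(n,n^{-1}+\lambda n^{-4/3})$ by decreasing mass. Their masses divided by $n^{2/3}$ and their surpluses converge jointly in distribution, in the product topology, to finite limits, and the limiting masses are square summable. Consequently, for each $\delta>0$, the largest rescaled mass and the largest surplus among the components of mass at least $\delta n^{2/3}$ are bounded in probability. This remains true in our multigraph process, because the expected number of loops and repeated edges up to time $2$ is bounded.

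\begin{proof}[Proof of Theorem \ref{T2}]
$\bullet$ {\it Step I: tail bounds.}
Fix a large $M$ in \eqref{second}. Chebyshev's inequality gives $P(N_k=0)\le C/y$. For $k_0=\lceil\log_8n\rceil$, we have $EN_{k_0}\le C$ by \eqref{mean}. Hence \eqref{half} gives
\[P(N_{k_0+j}\ge1)\le P(N_{k_0}\ge2^j)\le C2^{-j}.\]
By Lemma~\ref{comb}, for all $n\ge2$ and all $k$,
\begin{equation}\label{tails}
P(\rho_n<k)\le C/y,\qquad P(\rho_n\ge k)\le Cy^{1/3}.
\end{equation}

In Steps II and III we let $n,k\to\infty$ in such a way that $y\to y_*\in(0,\infty)$.

\medskip\noindent
$\bullet$ {\it Step II: births in a bounded window.}
Take $M$ such that neither $M$ nor $1/M$ is an atom of any $\nu_s$. Let $N^M$ count the births of order $k$ that satisfy \eqref{window} and have surplus at most $M$. We compute its $r$-th factorial moment by Lemma~\ref{int}(b). Write $m_i=v_i4^k$, $t_i=1+\lambda_i2^{-k}$ and $m=\sum_im_i$. Uniformly in the window,
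\begin{gather*}
(n)_m=n^m\exp\Big(-\frac{m^2}{2n}-\frac{m^3}{6n^2}+o(1)\Big),\\
t_i^{\ell_i-1}e^{m_i(1-t_i)}=e^{-v_i\lambda_i^2/2+o(1)},\\
n^{1-s_i}\beta^k_{m_i,s_i}\,dt_i=y^{1-s_i}\,\nu_{k,s_i}(\{v_i\})\,d\lambda_i.
\end{gather*}
The remaining factor in the joint intensity is $\exp\big(\frac1{2n}\sum_{i,j}m_im_j\min(t_i,t_j)\big)$, whose leading part cancels $e^{-m^2/2n}$. Thus $E(N^M)_r$ converges to
\[\mathfrak m_r=\sum_{s_1,\dots,s_r\le M}\int e^{\mathcal H}\prod_{i=1}^ry_*^{1-s_i}\,\nu_{s_i}(dv_i)\,d\lambda_i.\]
Here the integral is over $v_i\in[1/M,M]$ and $|\lambda_i|\le M$, and
\[\mathcal H=-\frac12\sum_iv_i\lambda_i^2+\frac1{2y_*}\sum_{i,j}v_iv_j\min(\lambda_i,\lambda_j)-\frac1{6y_*^2}\Big(\sum_iv_i\Big)^3.\]
With $V=\sum_iv_i$ we have $\mathcal H\le MV^2/(2y_*)-V^3/(6y_*^2)$, which is bounded above independently of $r$. Hence $\mathfrak m_r\le C_{M,y_*}^r$, and the Bonferroni inequalities give
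\[P(N^M=0)\to\Phi_M(y_*):=\sum_{r\ge0}\frac{(-1)^r\mathfrak m_r}{r!}.\]
For large $M$ we have $\mathfrak m_1>0$ by \eqref{nu0}. The Cauchy--Schwarz inequality then gives $1-\Phi_M(y_*)\ge\mathfrak m_1^2/(\mathfrak m_1+\mathfrak m_2)>0$.

\medskip\noindent
$\bullet$ {\it Step III: removing the window.}
We show that
\begin{equation}\label{trunc}
\lim_{M\to\infty}\limsup_{n\to\infty}P(N^M\ne N_k)=0.
\end{equation}
Call an event a {\it seed} if it is a nucleation, or a birth of order $k-1$ with surplus at most $1$. Every cluster of order $k-1$ has a seed in its history. Hence a birth of order $k$ joins two different clusters that both contain seeds.

By Lemma~\ref{dyadic}, the expected number of seeds is bounded. By the same lemma, the expected number with mass outside $[4^k/L,L4^k]$ tends to zero as $L\to\infty$, uniformly in $n$. For masses in this interval, $1/m+m^2/n^2\le C_L4^{-k}$, so the second bound of Lemma~\ref{int}(c) controls the times. Given $\eta>0$, we can therefore choose $L$ so that, with probability at least $1-\eta$, there are at most $L$ seeds, each has mass at least $4^k/L$, and each occurs at a time $t$ with $|t-1|\le L2^{-k}$. On this event every birth of order $k$ has mass at least $4^k/L$ and occurs after time $1-L2^{-k}$.

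Condition on the process up to time $1+L2^{-k}$, and suppose that the seeds that have occurred obey these bounds. Two clusters that contain seeds are joined directly at rate at least $16^k/(L^2n)$. The probability that these seeds are not all in one cluster at time $1+L'2^{-k}$ is thus at most
\[L^2\exp\Big(-\frac{L'-L}{L^2y}\Big),\]
which is below $\eta$ for large $L'$. Once all the seeds are in one cluster, no birth of order $k$ can occur.

So, with probability at least $1-2\eta$, all births of order $k$ occur by time $1+L'2^{-k}$, and at that time they lie in a cluster of mass at least $4^k/L$. Mass and surplus do not decrease as a cluster grows, and $2^k$ is of order $n^{1/3}$. By the result quoted from \cite{Ald}, the masses of these births divided by $4^k$, and their surpluses, are bounded in probability. This proves \eqref{trunc}.

\medskip\noindent
$\bullet$ {\it Step IV: conclusion.}
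The numbers $\Phi_M(y_*)$ decrease, as $M$ grows, to a limit $\Phi(y_*)<1$. By Steps II and III, $P(\rho_n<k)\to\Phi(y_*)$ along every sequence with $n\to\infty$ and $n8^{-k}\to y_*$. A diagonal argument shows that $\Phi$ is continuous and that the convergence is uniform for $n8^{-k}$ in compact subsets of $(0,\infty)$. The bounds \eqref{tails} pass to $\Phi$ and extend the uniformity to all $k$. This is \eqref{law}.

The bounds \eqref{tails} also allow us to sum over $k$. We obtain the formula for $E\rho_n$ with
\[\psi(\theta)=-\theta+\sum_{j\ge1}\big(1-\Phi(8^{\theta-j})\big)-\sum_{j\le0}\Phi(8^{\theta-j}),\]
which is continuous and has period $1$.

Finally, let $n^{1/3}(np-1)\to\infty$. Since $t_p\ge np$, Step III shows that whp all births of order $k$ precede $t_p$ whenever $n8^{-k}\to y_*$. Monotonicity in $k$ handles the other values of $k$, and \eqref{law} follows for $G(n,p)$.
\end{proof}

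\section{Running time on random graphs}\label{time}

This section proves Theorem~\ref{T3}. The number of fragments is enough for the upper bound. For the lower bound we must also show that the fragments have comparable sizes, so that contraction removes few edges.

\begin{proof}[Proof of Theorem \ref{T3}]
Put $K=\frac16\log_2(1/p)$, so that $n8^{-K}=n\sqrt p$ and $K\to\infty$. Whp $\mu\ge cn^2p\ge cn$, with $c$ depending on $\varepsilon$. For $np\ge4$ this follows from $\mu\ge\|G\|-n$. For $1+\varepsilon\le np\le4$ it holds because the giant component of $G(n,(1+\varepsilon)/n)$ has surplus of order $n$ \cite{ER}.

The merge edges not picked in the first $k$ rounds form a forest on the color classes. Hence $\|G_k\|\le\min(\mu+N_k,N_k^2)$ by Lemma~\ref{comb}. With \eqref{half} and \eqref{mean} this gives
\[\work(G)\le\lceil K\rceil\mu+2n+\tfrac43N_{\lceil K\rceil}^2=K\mu+O_P(\mu).\]

For the lower bound, fix $\eta\in(0,1)$ and let $k=\lfloor(1-\eta)K\rfloor$ and $\kappa=\varepsilon\eta/4$. Then
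\begin{equation}\label{ybig}
y^2\ge n^2p\cdot n^{4\kappa}.
\end{equation}
The sequence $\|G_j\|$ is nonincreasing and $\eta$ is arbitrary. It therefore suffices to prove that $\|G_k\|\ge(1-o(1))\mu$ whp. We use the $k$-coloring of Sect.~\ref{colouring}.

\medskip\noindent
$\bullet$ {\it Step I: clusters of low order.}
We claim that whp every cluster of order at most $k$, at any time, has surplus at most $1$ and mass at most $m_*=4^kn^\kappa$.

The weights of the nucleations of order at most $k$ are bounded by the coefficients of $(T_{k,1}^2-T'_{k,1})/2$. By Proposition~\ref{surplus}(b), they sum to at most $C16^k$. By Lemma~\ref{int}(c), the expected number of these nucleations with mass above $4^k$ is at most $C/y$. Lemma~\ref{dyadic} gives the same bound for the smaller masses.

For $s\le1$, the weights of all events of order at most $k$ are bounded by the coefficients of $T_{k,s}$. By Proposition~\ref{surplus}(b), the expected number of these events with mass above $m_*$ is at most
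\[C_j\,n\,2^{k(2j+2)}m_*^{-j}\le C_j\,n^{2-\kappa j}.\]
Taking $j$ large proves the claim.

\medskip\noindent
$\bullet$ {\it Step II: the coloring at time $t_0=1-2^{-k}$.}
Let $X_t$ be the number of colored vertices at time $t$. Let $q_F(t)$ be the fraction of them that have color $F$, and let $Q_t=\sum_Fq_F(t)^2$.

Fix $M\ge2$ with $\nu_0((1/M,M))>0$. Count the births of order $k$ and surplus $0$ that have mass in $[4^k/M,M4^k]$ and time in $[1-2^{1-k},t_0]$. In this region $I_\infty(m,t)\ge c\beta^k_{m,0}$, so by \eqref{ratio} the count has mean at least $cy$. The times are below $1$, so by Lemma~\ref{int}(b) its variance is at most its mean. Hence whp
\[X_{t_0}\ge cy4^k=cn2^{-k}.\]

At a time $t<1$, counting paths shows that the squared masses of the clusters have expected sum at most $n/(1-t)$. Each color class lies inside a cluster. Thus $E[X_{t_0}^2Q_{t_0}]\le n2^k$, and whp
\begin{equation}\label{start}
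Q_{t_0}+m_*/X_{t_0}\le Cn^\kappa/y.
\end{equation}

\medskip\noindent
$\bullet$ {\it Step III: the colors stay balanced.}
After $t_0$, the pair $(X,Q)$ changes only when a set of vertices is colored. Suppose this set has $j$ vertices, so that $X'=X+j$. At a birth, $X'^2Q'=X^2Q+j^2$. Otherwise the set is attached to a uniformly chosen colored vertex, and the conditional mean of $X'^2Q'$ is $X^2Q+2jXQ+j^2$. In both cases the conditional mean of $Q'$ is at most $Q+(j/X')^2$. If $j\le m_*$, then
\[(j/X')^2\le m_*/X-m_*/X'.\]
Therefore $Q+m_*/X$ is a nonnegative supermartingale, provided we freeze it at its previous value at the first step with $j>m_*$. By Step I there is whp no such step. The maximal inequality and \eqref{start} show that whp
\begin{equation}\label{Q}
\sup_{t\ge t_0}Q_t\le Q_*:=n^{3\kappa/2}/y.
\end{equation}
By \eqref{ybig}, $n^2p\,Q_*^2\to0$.

\medskip\noindent
$\bullet$ {\it Step IV: the surviving edges.}
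Call an edge {\it late} if it arrives in $(t_0,t_p]$ and both its ends are already colored. Let $\Lambda$ be the number of late edges. Whp $\Lambda\le n^2p$.

Each of the $\mu$ non-merge edges of $G$ arrives inside a cluster. If it is not late, then it arrives before $t_0$, or inside an uncolored cluster. The expected number of edges that arrive inside a cluster before $t_0$ is at most $\int_0^{t_0}dt/(2-2t)=O(\log n)$. An uncolored cluster that receives an internal edge had surplus $0$, on the event of Step I. The events that add an edge inside a cluster of surplus $0$ have weights $m^me^{-m}/(2\,m!)\le m^{-1/2}$. By Lemma~\ref{int}(c), their expected number is at most $\sum_{m\le n}C/m$. Hence $\Lambda\ge\mu-O_P(\log n)$.

The coloring does not depend on the ends of the late edges. Condition on all other edges and on the arrival times of the late ones. The late edges are then independent, and the two ends of each are independent uniform choices among the vertices colored at its arrival. A late edge at time $t$ has ends of one color with probability $Q_t$. Two late edges at times $t$ and $t'$ join the same pair of colors with probability at most
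\[2\Big(\sum_Fq_F(t)q_F(t')\Big)^2\le2Q_tQ_{t'}.\]
Suppose that \eqref{Q} holds and $\Lambda\le n^2p$. The conditional mean number of late edges that have ends of one color, or share their pair of colors with another late edge, is then at most
\[\Lambda Q_*+2\Lambda^2Q_*^2=o(n^2p).\]
By Lemma~\ref{comb}, all the other late edges give distinct edges of $G_k$. Thus $\|G_k\|\ge(1-o(1))\mu$ whp.
\end{proof}

\section{Discussion}\label{disc}

We have shown that on the randomly weighted complete graph the factor by which a \Bor{} round reduces the number of fragments tends to $8$ (Thm~\ref{T1}), and that the number of rounds is $\log_8n$ plus a term with a periodic limit law (Thm~\ref{T2}). On sparse supercritical random graphs, randomness improves the worst-case running time by only a constant factor (Thm~\ref{T3}).

The value $8$ comes from two exponents. A cluster reaches order $k$ when its mass is about $4^k$. The merge tree has about $nm^{-3/2}$ separate branches that reach mass $m$. Hence there are about $n8^{-k}$ births of order $k$, and they stop when $4^k$ reaches the critical mass $n^{2/3}$. The value depends on the graph. The merge tree of a randomly weighted path is the white noise tree studied in \cite{KZ17}. By Lemma~\ref{comb}, the geometric mean of the reduction factors on a path therefore tends to the Horton exponent of Kingman's coalescent.

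Several questions remain. We have no closed form for $a$ or $\Phi$, and we have not shown that $\psi$ is nonconstant. The conjecture of \cite{HH} for Delaunay graphs is not decided here. Theorem~\ref{T3} indicates that a proof of it has to use the geometry of these graphs, since sparsity and random weights alone do not give linear time.

\appendix
\section{Proof of Proposition \ref{surplus}}\label{app}

\begin{proof}
For $s\ge1$, equation \eqref{main} can be written as
\begin{equation}\label{lin}
W_{k-1}T_{k,s}+(s-1)U_{k,s}=D_kT_{k-1,s}+S_{k,s},
\end{equation}
where
\[S_{k,s}=-\frac12T'_{k,s-1}+\sum_{i=1}^{s-1}\Big(T_{k,i}-\frac12T_{k-1,i}\Big)T_{k-1,s-i}.\]

\medskip\noindent
$\bullet$ {\it Step I: part {\rm(a)}.}
For $k=\infty$ the term with $D_k$ is absent. Hence $T_{\infty,s}\le T\,T_{\infty,s}+S_{\infty,s}$ coefficientwise. The series $T$ has no constant term, so iteration gives $T_{\infty,s}\le S_{\infty,s}/W$ coefficientwise. On $(0,1]$ we have $W\ge c\sqrt x$, and so $S_{\infty,1}=T/(2W)\le Cx^{-1/2}$. For $s\ge2$, the induction hypothesis and \eqref{elem} give $S_{\infty,s}\le C_sx^{-(3s-2)/2}$. This proves (a). In particular, all the series converge for $x>0$.

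\medskip\noindent
$\bullet$ {\it Step II: part {\rm(b)}.}
Write $g^{[j]}=(-1)^jg^{(j)}$, and use induction on $(s,j)$ in lexicographic order. For $s\ge1$, differentiate \eqref{lin} $j$ times and drop the nonnegative term $(s-1)U_{k,s}^{[j]}$. For $s=0$ and $j\ge1$, differentiate $T_k=U_k+T_kT_{k-1}-T_{k-1}^2/2$ instead. In both cases we obtain
\[W_{k-1}T^{[j]}_{k,s}\le D_kT^{[j]}_{k-1,s}+\Sigma.\]
After bounding the coefficients of $T_{k-1,i}$ and $D_{k,i}$ by those of $T_{k,i}$, we may take $\Sigma$ to be a fixed linear combination of the following terms:
\begin{itemize}
\item[--] the term $T^{[j+1]}_{k,s-1}$ if $s\ge1$, or the term $T^{[j-1]}_{k,0}$ if $s=0$;
\item[--] the products $T^{[j_1]}_{k,s_1}T^{[j_2]}_{k,s_2}$ with $s_1+s_2=s$ and $j_1+j_2=j$, in which neither $(s_1,j_1)$ nor $(s_2,j_2)$ equals $(0,0)$.
\end{itemize}
By the induction hypothesis and the bound $T_k\le1$, each term is at most $C2^{k(3s+2j-2)}$. Proposition~\ref{tree} gives $D_k/W_{k-1}\le1/2$ and $W_{k-1}\ge w_{k-1}\ge c2^{-k}$. Therefore
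\[T^{[j]}_{k,s}(x)\le\tfrac12T^{[j]}_{k-1,s}(x)+C2^{k(3s+2j-1)}\qquad\text{for all }x>0.\]
Iterating from $T_{-1,s}=0$ proves (b).

\medskip\noindent
$\bullet$ {\it Step III: part {\rm(c)}.}
Use induction on $s$, and take $x=\xi4^{-k}$. The rescaled $W_k$ is concave in $\xi$ and has a smooth limit by Proposition~\ref{tree}(e). For $1\le i<s$, the rescaled $T_{k,i}$ is convex in $\xi$, and its limit is a Laplace transform and hence smooth. In both cases the derivatives converge as well. It follows that $2^{-k(3s-2)}S_{k,s}(\xi4^{-k})$ converges for every $\xi>0$. For $s\ge2$, part (a) gives $U_{k,s}(x)\le C_sx^{-(3s-3)/2}$, which is $o(2^{k(3s-2)})$.

Put $\theta_k=D_k/W_{k-1}\in[0,1/2]$, and iterate \eqref{lin} a fixed number $J$ of times:
\[T_{k,s}=\sum_{i=0}^{J-1}\Big(\prod_{h<i}\theta_{k-h}\Big)\frac{S_{k-i,s}-(s-1)U_{k-i,s}}{W_{k-i-1}}+\Big(\prod_{h<J}\theta_{k-h}\Big)T_{k-J,s}.\]
Multiply by $2^{-k(3s-1)}$. Each of the $J$ summands converges as $k\to\infty$, by the preceding paragraph and Proposition~\ref{tree}(e), applied at the points $\xi4^{-h}$. By (a), the last term is at most $C_s2^{-J}\xi^{-(3s-1)/2}$ for large $k$. Letting $J\to\infty$ proves (c).
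\end{proof}

\end{document}
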